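\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cgt}{\dagger}
\newcommand{\qj}{\mathsf{j}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Perfect Rateless Codes for Gaussian Channels\\ with the Fewest Possible Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A layered rateless code sends a different linear combination of $L$ base
codewords in each of $M$ redundancy blocks. It is perfect if successive
decoding reaches capacity from every number of blocks, which requires
$L\ge M$. Erez, Trott and Wornell conjectured that $L=M$ always suffices
at some nontrivial rates, and reported exact solutions for $M\le4$. We
prove the conjecture as stated when $M$ is a prime or a power of two. We
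also prove that $M$ layers suffice for every $M$ if the gains may act on
pairs of symbols as Alamouti matrices, a change that leaves each layer
with the same scalar Gaussian channel. Both results hold at all
sufficiently small rates. Some restriction on the rate is unavoidable:
for $M\ge3$ we show that the base code rate must be below $2(M-1)/(M-2)$
bits, by a bound that reproduces the known thresholds for $M=3$ and $M=4$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{rateless} code lets a transmitter that does not know the
signal-to-noise ratio (SNR) keep sending until the receiver can decode.
For the additive white Gaussian noise (AWGN) channel, Erez, Trott and
Wornell \cite{ETW} showed how to assemble such a code from an ordinary
fixed-rate base code. The message is split among $L$ layers, each of $M$
blocks carries a weighted sum of the $L$ codewords, and the receiver
removes the layers one after another. The whole design lies in the
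$M\times L$ matrix of weights.

Fewer than $M$ layers cannot fill the dimensions that $M$ blocks provide.
It is conjectured in \cite[Sec.~V]{ETW} that nothing else stands in the
way: for every $M$ there should be a lossless design with $L=M$, at least
for some rates. The difficulty is that such a design must solve $(M-1)^2$
nonlinear equations in equally many real unknowns.

Our approach starts from the limit of zero rate, where the solutions are
the complex Hadamard matrices, and continues a solution to positive rates.
For composite $M$ the equations are singular at the Fourier matrix, and we
develop two ways around this. The first lets the weights be quaternions,
which act on pairs of symbols. We show that this removes the singularity
for every $M$. The second keeps complex weights and accepts the
singularity. When $M$ is a power of two, it orders the blocks and layers
so that the singular equations can be solved explicitly.

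The main result is thus that exactly $M$ layers suffice: for every $M$
with paired gains, and for primes and powers of two with the scalar gains
of \cite{ETW}. This falls short of the full conjecture, since we do not
obtain scalar gains for all $M$. The rates we guarantee are also small,
and we do not estimate them.

Section~\ref{s:back} reviews earlier work, and Section~\ref{s:model} gives
the model and the precise statements. Section~\ref{s:ex} works through the
case of four blocks. Section~\ref{s:flat} develops the continuation
argument, which Sections~\ref{s:quat} and \ref{s:two} apply to paired and
to scalar gains. Section~\ref{s:limit} bounds the rate from above, and
Section~\ref{s:conc} lists what remains open.

\section{Background}
\label{s:back}

Exact solutions with $L=M$ are given in \cite{ETW} for $M=2$ at all rates
and for $M=3$ up to about $8.33$ bits per symbol. That paper also reports
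a calculation of Hitron for $M=4$, valid up to $10.549757$ bits, and
numerical evidence for $M\le10$. For general $M$ it constructs codes whose
loss vanishes as $L\to\infty$.

One line of subsequent work treats the problem as the joint unitary
triangularization of several matrices. Khina, Hitron and Erez \cite{KHE}
recover the threshold for $M=3$ in this way. Khina, Livni, Hitron and Erez
\cite{KLHE} handle any number of matrices by processing many channel uses
together, at the cost of an edge loss that vanishes only in the limit. We
know of no published exact solution with $L=M$ for infinitely many $M$.

A second relevant line concerns unitary matrices with prescribed moduli.
The \emph{defect} of Tadej and \.Zyczkowski \cite{TZ} measures the
singularity of that problem. Fourier matrices of prime order have defect
zero, and so do certain matrices of other orders \cite{TZ,MW}. Given this
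fact, our result for primes is a short deduction. It cannot extend
directly to powers of two: in order four there are moduli arbitrarily
close to constant that no unitary matrix attains \cite{BEKTZ}. The
Hadamard families that we use for these orders come from Di\c{t}\u{a}'s
construction \cite{Dita}; see also \cite{TZ,BB}. We need their defect at
particular points that are not made of roots of unity, and we determine it
by a $3$-adic argument.

Finally, Chterental and Djokovi\'c \cite{CD} showed that in order four a
quaternionic unitary matrix can attain all doubly stochastic squared
moduli near the constant ones. Section~\ref{s:quat} extends this to every
order. The $2\times2$ matrices representing quaternions are those of
Alamouti's code \cite{Alamouti}.

\section{Channel and System Model}
\label{s:model}

Block $m$ is received as $\mathbf{y}_m=\beta\mathbf{x}_m+\mathbf{z}_m$,
where the noise is white and circularly symmetric Gaussian, and only the
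receiver knows $\beta$. We normalize the signal and noise powers to one
and use natural logarithms unless bits are mentioned. If $R$ is the
\emph{ceiling rate}, i.e., the rate when one block suffices, then the
least SNR at which $m$ blocks can suffice is
\[
 s_m=e^{R/m}-1 .
\]

With $M$ layers, the blocks are
$\mathbf{x}_m=\sum_{l=1}^M g_{ml}\mathbf{c}_l$. The base codewords
$\mathbf{c}_l$ are independent and, as in \cite{ETW}, are modeled as
unit-power Gaussian. They are decoded in the order $M,M-1,\dots,1$, with
minimum mean-square error (MMSE) combining. Let $G_{m,l}$ be the
upper-left $m\times l$ corner of $G=[g_{ml}]$. By \cite[Sec.~V]{ETW}, the
code is \emph{perfect} exactly when each layer has rate $R/M$, the matrix
$G$ is unitary, and
\begin{equation}
 \log\det\bigl(I+s_mG_{m,l}G_{m,l}^\cgt\bigr)=\frac{lR}{M},
 \quad 1\le m,l\le M.
 \label{e:perfect}
\end{equation}
For $m=M$ or $l=M$, \eqref{e:perfect} follows from unitarity.

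We call complex $g_{ml}$ \emph{scalar gains}. A \emph{paired gain} is a
quaternion $a+b\qj$, where $a,b\in\mathbb{C}$, $\qj^2=-1$ and
$\qj a=\bar a\qj$. It acts on each pair of consecutive codeword symbols
through the matrix
\begin{equation}
 \begin{bmatrix} a & b\\ -\bar b & \bar a\end{bmatrix}.
 \label{e:pair}
\end{equation}
For quaternionic matrices, $\log\det$ means half the log-determinant of
the complex matrix obtained through \eqref{e:pair}. Paired gains are
perfect if $G$ is unitary and \eqref{e:perfect} holds.

Pairing asks nothing new of the base code. After MMSE combining of $m$
blocks, the two symbols of layer $l$ have the $2\times2$ SNR matrix that
represents
\[
 s_m\,\mathbf{g}^\cgt
 \bigl(I+s_mG_{m,l-1}G_{m,l-1}^\cgt\bigr)^{-1}\mathbf{g},
\]
where $\mathbf{g}$ is the last column of $G_{m,l}$. This quaternion equals
its conjugate, so it is real and its matrix is a multiple of the identity.
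By \eqref{e:perfect} the multiple is $e^{R/M}-1$. Each layer therefore
sees the same scalar AWGN channel as with scalar gains.

Our results are as follows.

\begin{theorem}\label{t:quat}
For every $M\ge2$ there is an $R_M>0$ such that a perfect code with $M$
layers and paired gains exists at every ceiling rate $0<R<R_M$.
\end{theorem}

\begin{theorem}\label{t:scalar}
If $M$ is a prime or a power of two, the same conclusion holds with scalar
gains.
\end{theorem}

\begin{theorem}\label{t:limit}
Let $M\ge3$, and let $\rho_M<2$ be the positive root of
$\rho^{M-1}=1+\rho+\dots+\rho^{M-2}$. Every perfect code with $M$ layers,
whether its gains are scalar or paired, satisfies
\begin{equation}
 \frac RM\le\frac{2(M-1)}{M-2}\log\rho_M .
 \label{e:limit}
\end{equation}
\end{theorem}

\section{Motivating Example}
\label{s:ex}

We first see what \eqref{e:perfect} demands at low rates. For a positive
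semidefinite $Y$,
\[
 \log\det\bigl(I+(e^t-1)Y\bigr)=t\tr Y+\tfrac{t^2}{2}\tr(Y-Y^2)+O(t^3).
\]
Let $P^{(m)}=G_{m,M}^\cgt G_{m,M}$, which is an orthogonal projection.
Taking $Y=G_{m,l}^\cgt G_{m,l}$ and $t=R/m$, we find that $m/R$ times the
difference of the two sides of \eqref{e:perfect} is
\begin{equation}
 \Phi_{m,l}=\sum_{i\le m,\,k\le l}\Bigl(|g_{ik}|^2-\frac1M\Bigr)
 +\frac{R}{2m}V_{m,l}+O(R^2),
 \label{e:Phi}
\end{equation}
where
\[
 V_{m,l}=\sum_{k\le l<k'}\bigl|P^{(m)}_{kk'}\bigr|^2 .
\]
At $R=0$, then, $G$ must be \emph{flat}: it is unitary and
$|g_{ml}|^2=1/M$ throughout.

For $M=4$, consider the flat matrices
\[
 G=\frac12\begin{bmatrix}
 1&1&1&1\\ z&1&-z&-1\\ -1&1&-1&1\\ -z&1&z&-1
 \end{bmatrix},\qquad z=e^{i\tau}.
\]
The sum of $|g_{ml}|^2$ over odd $m$ and odd $l$ is stationary at each of
them, so a perturbation of order $R$ cannot change it to first order. By
\eqref{e:Phi}, such a perturbation can succeed only if
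\[
 0=\sum_{m,l\le3}(-1)^{m+l}\frac{V_{m,l}}{m}
 =\frac1{16}\Bigl[2-(2+2\cos\tau)+\frac23\Bigr],
\]
that is, if $\cos\tau=1/3$. The free phase $\tau$ thus supplies the degree
of freedom that the singularity takes away.

The ordering matters here. If the second and third rows are exchanged, the
corresponding condition holds for all $\tau$ and does not locate a
solution. We next show that a simple zero, such as the one just found,
continues to a perfect code provided no other singular direction is
present.

\section{Perfect Codes from Flat Gain Matrices}
\label{s:flat}

Let $\cD$ be the space of real $M\times M$ matrices with zero row and
column sums. It has dimension $(M-1)^2$. Set $\Phi_{m,l}=0$ when $m$ or
$l$ is zero, and let
\[
 \Psi_{ml}=\Phi_{m,l}-\Phi_{m-1,l}-\Phi_{m,l-1}+\Phi_{m-1,l-1}.
\]
Then $\Psi(G,R)$ takes values in $\cD$, it is analytic for $G$ unitary and
$R$ near zero, and \eqref{e:perfect} is equivalent to $\Psi=0$. We write
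\[
 \Psi(G,R)=B(G)+R\,N(G)+O(R^2),
\]
where $B(G)_{ml}=|g_{ml}|^2-1/M$. With
$\langle C,N\rangle=\sum C_{ml}N_{ml}$ and $C_{ml}=u_mv_l$, summation by
parts in \eqref{e:Phi} gives
\begin{equation}
 \langle C,N\rangle=\sum_{m=1}^{M-1}\frac{u_m-u_{m+1}}{2m}
 \sum_{l,k}v_l\sgn(k-l)\bigl|P^{(m)}_{lk}\bigr|^2 .
 \label{e:CN}
\end{equation}

Let $\cK(G)$ be the space of real matrices $C$ for which
$\langle C,B(\cdot)\rangle$ is stationary at $G$ on the unitary group. It
contains the \emph{trivial} matrices $C_{ml}=u_m+v_l$. Its dimension
modulo these is the defect of $G$, which is the corank of the derivative
of $B$. For scalar gains, differentiating along $e^{tX}G$ with $X$
skew-Hermitian shows that $C\in\cK(G)$ exactly when
\begin{equation}
 \sum_l(C_{ml}-C_{m'l})\,g_{ml}\bar g_{m'l}=0
 \quad\text{for all }m,m'.
 \label{e:K}
\end{equation}

The following is a Lyapunov--Schmidt reduction.

\begin{lemma}\label{l:cont}
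Let $G(\tau)$ be a smooth family of flat matrices, with $\tau$ in an open
subset of $\mathbb{R}^d$. Let $C^1,\dots,C^d$ belong to $\cK(G(\tau))$ for
every $\tau$, and put $\psi_k(\tau)=\langle C^k,N(G(\tau))\rangle$.
Suppose that at some $\tau_0$
\begin{enumerate}
\item[(a)] the $C^k$ form a basis of $\cK(G(\tau_0))$ modulo the trivial
matrices, and
\item[(b)] $\psi=(\psi_1,\dots,\psi_d)$ vanishes and has a nonsingular
Jacobian.
\end{enumerate}
Then $\Psi(G,R)=0$ has a unitary solution for all small $R>0$. In
particular, this is so if some flat matrix, complex or quaternionic, has
defect zero.
\end{lemma}

\begin{IEEEproof}
Let $L_\tau X$ be the derivative of $B(e^{tX}G(\tau))$ at $t=0$. By (a),
the range of $L_{\tau_0}$ consists of the elements of $\cD$ orthogonal to
all the $C^k$, and it has dimension $(M-1)^2-d$. Choose a space
$\mathcal{X}$ of skew-Hermitian matrices that $L_{\tau_0}$ maps
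bijectively onto this range. For $X\in\mathcal{X}$, the function
\[
 \Theta(\tau,X,R)=R^{-1}\Psi\bigl(e^{RX}G(\tau),R\bigr)
\]
extends smoothly to $R=0$, where it equals $L_\tau X+N(G(\tau))$. Since
$\psi(\tau_0)=0$, there is an $X_0$ with $\Theta(\tau_0,X_0,0)=0$.

Suppose that the derivative of $\Theta$ in $(\tau,X)$ at this point
annihilates $(\dot\tau,\dot X)$. We have
$\langle C^k,\Theta(\tau,X,0)\rangle=\psi_k(\tau)$ identically, so (b)
gives $\dot\tau=0$. Then $L_{\tau_0}\dot X=0$, so $\dot X=0$. The
derivative is therefore an injective map between spaces of dimension
$(M-1)^2$, and the implicit function theorem applies. The last assertion
is the case $d=0$.
\end{IEEEproof}

As a first application, take the Fourier matrix $F_{xy}=\zeta^{xy}$, with
$\zeta=e^{2\pi i/M}$ and indices modulo $M$. For
$C\in\cK_0=\cK(F/\sqrt M)\cap\cD$, let
\[
 \gamma_x(r)=\sum_yC_{xy}\zeta^{ry}.
\]
Then \eqref{e:K}, the reality of $C$ and its zero sums give
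\begin{equation}
\begin{gathered}
 \gamma_{x+r}(r)=\gamma_x(r),\qquad
 \gamma_x(-r)=\overline{\gamma_x(r)},\\
 \gamma_x(0)=0,\qquad \sum_x\gamma_x(r)=0 .
\end{gathered}
\label{e:gamma}
\end{equation}
Hence $\gamma_x(r)=0$ whenever $r$ is coprime to $M$. For prime $M$ this
forces $C=0$, which is the known vanishing of the defect
\cite{BEKTZ,TZ}. Theorem~\ref{t:scalar} follows for primes. The lemma
applies equally to the other orders in which a flat matrix of defect zero
is known \cite{TZ,MW}.

\section{Perfect Codes for Every Range}
\label{s:quat}

To prove Theorem~\ref{t:quat}, it suffices to find a flat quaternionic
matrix of defect zero. We look for one near the Fourier matrix. A step in
the direction of $\qj$ changes the moduli only at second order, and we
show that this second-order effect reaches all the directions that the
first-order effect misses.

Let $X$ be a complex skew-Hermitian matrix and $S$ a complex symmetric
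one. Then $S\qj$ is skew-Hermitian, so
\[
 G_\epsilon(X,S)=\exp\bigl(\epsilon S\qj+\epsilon^2X\bigr)F/\sqrt M
\]
is unitary. Since $S\qj F=S\bar F\qj$ and $(S\qj)^2=-S\bar S$, we have
\begin{equation}
 M\epsilon^{-2}B\bigl(G_\epsilon(X,S)\bigr)=L(X)+Q(S)+O(\epsilon),
 \label{e:LQ}
\end{equation}
where the left side extends analytically to $\epsilon=0$, and
\begin{align*}
 L(X)_{xy}&=2\re\bigl(\bar F_{xy}(XF)_{xy}\bigr),\\
 Q(S)_{xy}&=\bigl|(S\bar F)_{xy}\bigr|^2
 -\re\bigl(\bar F_{xy}(S\bar SF)_{xy}\bigr).
\end{align*}
The range of $L$ is the orthogonal complement of $\cK_0$ in $\cD$.

For $C\in\cK_0$, expanding $Q$ and using
$\gamma_u(v-u)=\gamma_v(v-u)$ yields
\begin{equation}
 \langle C,Q(S)\rangle=\sum_{x,u,v}S_{xu}\bar S_{xv}
 \bigl[\gamma_x(v-u)-\gamma_v(v-u)\bigr].
 \label{e:CQ}
\end{equation}
No real part is needed, because \eqref{e:gamma} makes the right side a
Hermitian form in $S$.

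We choose a matrix $S^0$ supported on two adjacent antidiagonals:
\[
 S^0_{x,-x}=e_x=\cos\frac{2\pi x}{M},\qquad
 S^0_{x,1-x}=f_x=\cos\frac{\pi(2x-1)}{M}.
\]
We have $e_x=e_v$ exactly when $v=\pm x$, and $f_x=f_v$ exactly when
$v\in\{x,1-x\}$. In particular $S^0$ is symmetric. It has two further
properties.

First, only the frequencies $v-u\in\{0,\pm1\}$ occur in \eqref{e:CQ} at
$S=S^0$, and $\gamma$ vanishes at these. So $Q(S^0)$ is orthogonal to
$\cK_0$, and there is an $X^0$ with $L(X^0)+Q(S^0)=0$.

Second, the form \eqref{e:CQ} is stationary at $S^0$ only if $C=0$. Its
derivative in a direction $S'$ is $2\re\sum T_{xv}\bar S'_{xv}$, where
\[
 T_{xv}=\sum_uS^0_{xu}\bigl[\gamma_x(v-u)-\gamma_v(v-u)\bigr].
\]
This vanishes for all symmetric $S'$ only if $T_{xv}+T_{vx}=0$, i.e., only
if
\begin{multline}
 (e_x-e_v)\bigl[\gamma_x(x+v)-\gamma_v(x+v)\bigr]\\
 +(f_x-f_v)\bigl[\gamma_x(x+v-1)-\gamma_v(x+v-1)\bigr]=0
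 \label{e:T}
\end{multline}
for all $x$ and $v$.

We deduce by induction on $r$ that $\gamma_x(r)=0$ for all $x$. This holds
for $r=0$. Let $1\le r\le M-1$ and assume it for $r-1$, and hence for
$1-r$.
\begin{itemize}
\item Take $v=r-x$ in \eqref{e:T}. The second term vanishes, and
$e_x\ne e_v$ unless $v=x$. Thus
$\gamma_x(r)=\gamma_{r-x}(r)=\gamma_{-x}(r)$.
\item Take $v=1-r-x$. The first term vanishes, and $f_x\ne f_v$ unless
$v=x$. After conjugation,
$\gamma_x(r)=\gamma_{1-r-x}(r)=\gamma_{1-x}(r)$.
\end{itemize}
Together these give $\gamma_{-x}(r)=\gamma_{1-x}(r)$ for all $x$. So
$\gamma_x(r)$ does not depend on $x$, and it is zero by \eqref{e:gamma}.
This completes the induction, and $C=0$.

The two properties say that $L+Q$ vanishes at $(X^0,S^0)$ and that its
derivative there maps onto $\cD$. By the implicit function theorem, for
each small $\epsilon\ne0$ the left side of \eqref{e:LQ} has a nearby zero
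$(X,S)$ at which its derivative is still onto. The matrix
$G_\epsilon(X,S)$ is then flat and has defect zero. Lemma~\ref{l:cont} now
proves Theorem~\ref{t:quat}.

Since the derivative of $B$ is onto at this matrix, we have also shown
that in every order, all doubly stochastic matrices near the constant one
arise as the squared moduli of quaternionic unitary matrices.

\section{Scalar Gains When the Range Is a Power of Two}
\label{s:two}

We now generalize the example of Section~\ref{s:ex} to $M=2^n$, $n\ge2$.
We need a family of flat matrices, an ordering of its rows and columns,
and a point at which Lemma~\ref{l:cont} applies.

\subsection{The Family}

Let $\nu(\mu)$ be the exponent of $2$ in $\mu$. For
$1\le\mu,\lambda\le M-1$, put
\[
 \pi_{\mu\lambda}=\begin{cases}
 1,&\nu(\mu)+\nu(\lambda)\le n-2,\\
 -1,&\nu(\mu)+\nu(\lambda)=n-1,\\
 z_{\mu\lambda}=e^{i\tau_{\mu\lambda}},&\nu(\mu)+\nu(\lambda)\ge n.
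 \end{cases}
\]
We call the pairs of the last kind \emph{free} and let $d$ be their
number. Both members of a free pair are even. Define
\[
 H_{xy}=\prod_{1\le\mu\le x}\ \prod_{1\le\lambda\le y}\pi_{\mu\lambda},
 \qquad 0\le x,y\le M-1 .
\]

A \emph{dyadic interval} is a set of integers of the form
$[k2^a,(k+1)2^a)$. The \emph{separation} of two indices $x<x'$ is the
largest value of $\nu(\mu)$ for $x<\mu\le x'$; exactly one $\mu$ attains
it. The definition of $\pi$ gives the following \emph{ratio property}:

\begin{quote}
If rows $x$ and $x'$ have separation $\alpha$, then on each dyadic
interval of length $2^{n-\alpha}$ the ratio $H_{x'y}/H_{xy}$ is constant
on each half and takes opposite values on the two halves. The same holds
with rows and columns exchanged.
\end{quote}

In particular, $H/\sqrt M$ is flat for all $\tau$.

For each free pair, let $C^{\mu\lambda}$ be the indicator of the set
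$\{(x,y):x<\mu,\ y\ge\lambda\}$. Rows $x<\mu\le x'$ have separation
$\alpha\ge\nu(\mu)$, and $2^{n-\alpha}$ divides $\lambda$. Their ratio
therefore sums to zero over $y\ge\lambda$, so $C^{\mu\lambda}$ satisfies
\eqref{e:K} for all $\tau$. These $d$ matrices are independent modulo the
trivial ones, as one sees by taking differences in both $x$ and $y$.

\subsection{Ordering the Blocks and Layers}

We obtain $G(\tau)$ from $H/\sqrt M$ by permuting rows and columns, and we
permute the $C^{\mu\lambda}$ in the same way. Rows and columns keep their
labels $x$ and $y$.

The rows are taken in the order
\[
 0,\ 2,1,\ 4,3,\ \dots,\ M-2,M-3,\ M-1 .
\]
For the columns we start from the \emph{mirror order}
\[
 0,2,4,\dots,M-2,\ M-1,M-3,\dots,3,1
\]
and make one exchange for each even $\lambda$ with $2\le\lambda\le M-2$.
We exchange $\lambda-2$ and $\lambda$ if $\lambda\equiv2\pmod4$, and
$\lambda-1$ and $\lambda+1$ if $\lambda\equiv0\pmod4$. These are exchanges
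of disjoint adjacent pairs.

We now evaluate $\psi_{\mu\lambda}=\langle C^{\mu\lambda},N\rangle$ from
\eqref{e:CN}. The differences $u_m-u_{m+1}$ equal $1,-1,1$ at
$m=\mu-1,\mu,\mu+1$, and vanish elsewhere. In the inner sum, pairs with
both labels at least $\lambda$ cancel, leaving
\begin{equation}
 \sum_{y'<\lambda\le y}\sigma(y,y')\bigl|P^{(m)}_{yy'}\bigr|^2,
 \label{e:inner}
\end{equation}
where $\sigma(y,y')$ is $1$ if column $y$ precedes column $y'$ and $-1$
otherwise.

In the mirror order, \eqref{e:inner} is zero. To see this, interchange the
labels $2k$ and $2k+1$ for all $k$. This reverses the mirror order and
preserves the set $\{y\ge\lambda\}$. It also preserves $P^{(m)}$, because
its effect on $H$ is only to negate the rows $x\ge M/2$.

Of the exchanges, only the one made for $\lambda$ involves labels
$y'<\lambda\le y$. Hence \eqref{e:inner} equals $\pm2|P^{(m)}_{yy'}|^2$
for this one pair, with a sign that does not depend on $m$.

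Write $w_x=\bar H_{xy}H_{xy'}$ for this pair. By the ratio property for
columns, $\sum_{x<\mu}w_x=0$. The first $\mu-1$, $\mu$ and $\mu+1$ rows of
$G$ have the label sets $\{0,\dots,\mu-2\}$, $\{0,\dots,\mu-2,\mu\}$ and
$\{0,\dots,\mu\}$. So $MP^{(m)}_{yy'}$ takes the values
\[
 -w_{\mu-1},\qquad w_\mu-w_{\mu-1},\qquad w_\mu
\]
for these three $m$. Moreover,
$w_{\mu-1}\bar w_\mu=\eta_\mu z_{\mu\lambda}$, where $\eta_\mu=-1$ for
$\mu=M/2$ and $\eta_\mu=1$ otherwise. Therefore
\begin{align*}
 \psi_{\mu\lambda}
 &=\pm\frac1{M^2}\Bigl[\frac1{\mu-1}
 -\frac{2-2\eta_\mu\cos\tau_{\mu\lambda}}{\mu}+\frac1{\mu+1}\Bigr]\\
 &=\pm\frac2{\mu M^2}
 \Bigl[\frac1{\mu^2-1}+\eta_\mu\cos\tau_{\mu\lambda}\Bigr].
\end{align*}

\subsection{Choosing the Phases}

The $d$ equations have decoupled, and they are solved by
\begin{equation}
 \cos\tau_{\mu\lambda}=-\frac{\eta_\mu}{\mu^2-1}.
 \label{e:cos}
\end{equation}
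Since $\sin\tau_{\mu\lambda}\ne0$, condition (b) of Lemma~\ref{l:cont}
holds at every solution. Equation \eqref{e:cos} leaves the sign of each
$\tau_{\mu\lambda}$ undetermined, and we use this freedom to obtain
condition (a).

\begin{lemma}\label{l:defect}
The signs of the $\tau_{\mu\lambda}$ in \eqref{e:cos} can be chosen so
that $H/\sqrt M$ has defect exactly $d$.
\end{lemma}

The proof is in the Appendix. Permutations do not change the defect, so
Lemma~\ref{l:cont} applies, and Theorem~\ref{t:scalar} is proved.

\section{A Limit on the Ceiling Rate}
\label{s:limit}

The threshold for $M=3$ in \cite{ETW} comes from a triangle inequality
between two rows of $G$. For general $M$ we apply the same idea to the
first and last rows, whose moduli are determined by \eqref{e:perfect}.

Let $q=e^{R/M}$. For $m=1$, \eqref{e:perfect} reads
$1+s_1\sum_{k\le l}|g_{1k}|^2=q^l$, so $|g_{1l}|^2$ is proportional to
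$q^l$.

For $m=M-1$, unitarity gives
$G_{m,l}^\cgt G_{m,l}=I-\mathbf{u}^\cgt\mathbf{u}$, where $\mathbf{u}$
holds the first $l$ entries of the last row. Thus \eqref{e:perfect} reads
\[
 (1+s_m)^l\Bigl(1-\frac{s_m}{1+s_m}\sum_{k\le l}|g_{Mk}|^2\Bigr)=q^l .
\]
Since $1+s_m=q^{M/(M-1)}$, it follows that $|g_{Ml}|^2$ is proportional to
$q^{-l/(M-1)}$.

The products $|g_{1l}||g_{Ml}|$ therefore form a geometric progression
with ratio
\[
 \rho=q^{(M-2)/(2(M-1))}.
\]
The two rows are orthogonal, so the last product is at most the sum of the
others. That is, $\rho^{M-1}\le1+\rho+\dots+\rho^{M-2}$, or
$\rho\le\rho_M$. Every step is valid for quaternions as well, and
Theorem~\ref{t:limit} follows.

For $M=3$, $\rho_M$ is the golden ratio, and \eqref{e:limit} gives
$R\le8.33$ bits, the exact threshold of \cite{ETW}. For $M=4$ we have
$\rho_M=1.8392868$ and $R\le10.549757$ bits, which agrees with Hitron's
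value to every reported digit. As $M$ grows, the bound on the base code
rate tends to $2$ bits per symbol. The numerical experiments of
\cite{ETW} used exactly this base rate, and no larger one can work for
all $M$.

\section{Concluding Remarks}
\label{s:conc}

At low rates, the number of layers that a perfect code needs is exactly
the number of blocks. We have shown this for every $M$ with paired gains,
and for primes and powers of two with scalar gains. Two questions remain.

The first is the scalar conjecture for the remaining $M$.
Lemma~\ref{l:cont} gives a sufficient condition that involves only complex
Hadamard matrices. However, the Appendix relies on a splitting into two
invariant parts that is special to factors of two.

The second is the size of $R_M$. Theorem~\ref{t:limit} allows it to grow
linearly in $M$, whereas our proofs show only that it is positive. Linear
growth would mean that one base code of fixed rate serves every range
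without loss and without a spare layer.

\appendix[The Defect at the Chosen Phases]

We prove Lemma~\ref{l:defect}. The $C^{\mu\lambda}$ show that the defect
is at least $d$, so only the upper bound is needed. Throughout, we let
$z_{\mu\lambda}$ depend only on $\mu$ and $\nu(\lambda)$.

\subsection*{A Fixed-Point Equation}

Define
\[
 \Pi(x,x';y,y')=H_{xy}\bar H_{x'y}H_{x'y'}\bar H_{xy'}.
\]
For $x<x'$ and $y<y'$, this is the product of the $\pi_{\mu\lambda}$ over
$x<\mu\le x'$ and $y<\lambda\le y'$. It is inverted when $x$ and $x'$, or
$y$ and $y'$, are exchanged.

Let $C\in\cK(H/\sqrt M)$. Multiply \eqref{e:K}, written for rows $x$ and
$x'$, by $H_{x'y'}\bar H_{xy'}$ and sum over $x$. Orthogonality of the
columns gives $C=WC$, where
\[
 (WC)_{x'y'}=\frac1M\sum_{x,y}\Pi(x,x';y,y')\,C_{xy}.
\]

For $1\le m\le M-1$, let $h_m$ be the Haar function equal to $1$ on
$[m-2^{\nu(m)},m)$, to $-1$ on $[m,m+2^{\nu(m)})$, and to zero elsewhere.
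With the constant function, these form an orthogonal basis. Put
\[
 \hat C(m,l)=\sum_{x,y}C_{xy}h_m(x)h_l(y).
\]
The trivial matrices are those with $\hat C=0$. It is therefore enough to
show that $\hat C(m,l)=0$ whenever $\nu(m)+\nu(l)\le n-1$, since exactly
$d$ coefficients then remain. The kernel of $W$ is symmetric, so
\begin{equation}
 \hat C(m,l)=\bigl\langle C,\,W(h_m\otimes h_l)\bigr\rangle .
 \label{e:fix}
\end{equation}

\subsection*{The Action on Haar Functions}

Write $a=\nu(m)$ and $b=\nu(l)$. By the ratio property:
\begin{itemize}
\item $\sum_yh_l(y)\Pi$ vanishes unless $x$ and $x'$ are distinct with
separation $n-1-b$;
\item $\sum_xh_m(x)\Pi$ vanishes unless $y$ and $y'$ are distinct with
separation $n-1-a$.
\end{itemize}

Suppose first that $a+b=n-1$. Then $W(h_m\otimes h_l)$ vanishes outside
the support of $h_m\otimes h_l$. At a point $(x',y')$ of that support, the
only rows that contribute are the $2^a$ rows $x$ with $h_m(x)=-h_m(x')$.
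For each of them the sum over $y$ is $2^{b+1}h_l(y')$. So
$W(h_m\otimes h_l)=-h_m\otimes h_l$, and \eqref{e:fix} gives
$\hat C(m,l)=0$.

Now suppose that $a+b\le n-2$. Let $I$ be the dyadic interval of length
$2^{n-b}$ containing $m$, with midpoint $\mu_0$. Let $J$ be the dyadic
interval of length $2^{n-a}$ containing $l$, with midpoint $\lambda_0$.
Then $(\mu_0,\lambda_0)$ is a free pair. The support of $h_m$ lies in one
half of $I$, and that of $h_l$ in one half of $J$. By the two facts above,
$W(h_m\otimes h_l)$ is supported on the product of the other two halves.
These are tiled by supports of functions $h_{m'}$ and $h_{l'}$ with
$\nu(m')=a$ and $\nu(l')=b$.

The product $h_m(x)h_{m'}(x')h_l(y)h_{l'}(y')\Pi(x,x';y,y')$ is constant
when the four indices range over the four supports. Indeed, moving $x$
from $\mu-1$ to $\mu$ within its support multiplies $\Pi$ by
$\prod\pi_{\mu\lambda}^{\pm1}$, with $\lambda$ ranging between $y$ and
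$y'$. All these factors are $1$, except for $\pi_{m\lambda_0}=-1$ when
$\mu=m$, and $h_m$ changes sign at that same step. The other three indices
behave in the same way.

When $m<m'$ and $l<l'$, evaluating at $(x,x',y,y')=(m,m'-1,l,l'-1)$ shows
that the constant is
\[
 Z(m,m';l,l')=\prod_{m<\mu<m'}\ \prod_{l<\lambda<l'}\pi_{\mu\lambda}.
\]
Exchanging $m$ with $m'$, or $l$ with $l'$, inverts it. Thus \eqref{e:fix}
becomes
\begin{equation}
 \hat C(m,l)=2^{a+b+2-n}\sum_{m',l'}Z^{\pm1}\,\hat C(m',l'),
 \label{e:block}
\end{equation}
with exponent $+1$ when $m'-m$ and $l'-l$ have the same sign.

Let $A$ be the matrix with entries $2^{a+b+2-n}Z(m,m';l,l')$. Its rows are
indexed by the pairs $(m,l)$ in the lower halves of $I$ and $J$, and its
columns by the pairs $(m',l')$ in the upper halves. Collect the
corresponding coefficients of $C$ in vectors $\mathbf{p}$ and
$\mathbf{q}$. Then \eqref{e:block} says that
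\begin{equation}
 \mathbf{p}=A\mathbf{q},\qquad \mathbf{q}=A^{\mathrm T}\mathbf{p}.
 \label{e:pq}
\end{equation}

The coefficients with one index in a lower half and one in an upper half
satisfy the equations with $Z^{-1}=\bar Z$. They are real, so we may
replace $\bar Z$ by $Z$. The reflection $\lambda\mapsto2\lambda_0-\lambda$
preserves $\nu$ in the interior of $J$, and hence preserves each
$\pi_{\mu\lambda}$. It turns these equations into a second copy of
\eqref{e:pq}.

It therefore suffices to arrange that, for each free pair
$(\mu_0,\lambda_0)$, the number $1$ is not an eigenvalue of
$AA^{\mathrm T}$. This matrix depends on $\lambda_0$ only through
$\nu(\lambda_0)$.

\subsection*{Choosing the Signs}

Extend the $3$-adic absolute value $|\cdot|_3$ to the algebraic numbers.
By \eqref{e:cos}, the two candidates for $z_{\mu\lambda}$ are the
solutions of
\[
 z+z^{-1}=-\frac{2\eta_\mu}{\mu^2-1}.
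\]
If $3\nmid\mu$, then $3$ divides $\mu^2-1$, so exactly one solution has
$|z|_3<1$. We choose it for every $\lambda$. If $3\mid\mu$, then both
solutions have $|z|_3=1$. We make these remaining choices in increasing
order of $\nu(\mu)+\nu(\lambda)$. However they are made, every
$\pi_{\mu\lambda}$ has $|\pi_{\mu\lambda}|_3\le1$.

Every entry of $A$ contains the factor $z_0=z_{\mu_0\lambda_0}$. Write
$A=z_0A_0$. The entries of $A_0$ have absolute value at most one. They
involve only pairs with a smaller value of $\nu(\mu)+\nu(\lambda)$, so
they are fixed by the time $z_0$ is chosen.

If $3\nmid\mu_0$, then all entries of $AA^{\mathrm T}$, and hence all its
eigenvalues, have absolute value less than one. So $1$ is not an
eigenvalue.

If $3\mid\mu_0$, consider $A_0$ over the residue field. An entry with
$m\ne\mu_0-2^a$ has $m<\mu_0-2^{a+1}$, so it contains the factor
$\pi_{\mu\lambda_0}$ with $\mu=\mu_0-2^{a+1}$. This pair is free and
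$3\nmid\mu$, so the entry reduces to zero. The same holds for entries with
$m'\ne\mu_0+2^a$. In the remaining entries $m$ and $m'$ are fixed.
Splitting the product over $\lambda$ at $\lambda_0$ writes each of them as
a function of $l$ times a function of $l'$.

The reduction of $A_0$ thus has rank at most one, and so
$A_0A_0^{\mathrm T}$ has at most one eigenvalue of absolute value one. Now
$1$ is an eigenvalue of $AA^{\mathrm T}$ only if $z_0^{-2}$ is that
eigenvalue. The two candidates for $z_0$ have different squares, because
the cosine in \eqref{e:cos} is not $0$ or $\pm1$. At most one of them is
excluded, and we choose one that is not. This proves Lemma~\ref{l:defect}.

\end{document}
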